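\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\fm{{\mathfrak m}}
\def\lgg{{\langle\langle}}
\def\rgg{{\rangle\rangle}}
\def\Fc{{F_{\overline{\mathrm{cyc}}}}}
\def\Lm{{\Lambda}}
\def\rJ{{\mathrm J}}
\def\der{{\mathrm{Der}}}

\title{A short proof of the noncommutative Saito theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Zhou proved that, over an algebraically closed field of characteristic zero, a superpotential of order at least three with finite dimensional Jacobi algebra becomes weighted homogeneous in suitable coordinates exactly when its class in the $0$-th Hochschild homology of that algebra vanishes. They also proved that the weights are unique. We give a short, self-contained proof of both statements, using only the Leibniz rule and linear algebra.
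\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $F=k\lgg x_1,\ldots,x_n\rgg$. A \emph{superpotential} $\Phi$ is a series in $F$ whose words are taken up to rotation. Its cyclic derivatives generate a closed ideal, and the quotient by this ideal is the \emph{Jacobi algebra} $\Lm(F,\Phi)$. When this algebra is finite dimensional, $\Phi$ has a class $[\Phi]\in HH_0(\Lm(F,\Phi))$. Over $\mathbb C$ and in order $\geq3$, the algebra and this class determine $\Phi$ up to a change of variables, by the noncommutative Mather--Yau theorem of Hua and Zhou \cite{HZ1}. One calls $\Phi$ \emph{quasi-homogeneous} when the class vanishes. The same authors described these superpotentials by an analogue of Saito's theorem \cite{Sa} on isolated hypersurface singularities.

\begin{theorem}[\cite{HZ2}; Theorem \ref{Saito} below]
Suppose that $\Phi$ has order $\geq3$ and that $\dim_k\Lm(F,\Phi)<\infty$. Then $[\Phi]=0$ if and only if some change of variables makes $\Phi$ weighted homogeneous with rational weights $0<r_1,\ldots,r_n<1/2$. These weights are determined by $\Phi$ up to order.
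\end{theorem}

Our aim is a simpler proof. As in \cite{Sa,HZ2}, we start from an \emph{Euler derivation}, that is, a derivation $\xi$ with $\xi(\Phi)=\Phi$. The proof in \cite{HZ2}, which is the only one we know of, then has four steps. Each can be replaced by a few lines.

\begin{enumerate}
\item[(1)] \emph{The derivation preserves the maximal ideal.} In \cite{HZ2} this is arranged by quoting a proposition on Jacobi ideals from \cite{HZ1}. We observe that the integral curve of $\xi$ through the origin lies in the critical locus of $\Phi$, so it is constant.

\item[(2)] \emph{Choice of coordinates.} In \cite{HZ2} a Jordan--Chevalley decomposition of $\xi$ is built by an infinite sequence of conjugations, and three lemmas show that its semisimple part is again an Euler derivation. We only lift $n$ generalized eigenvectors.

\item[(3)] \emph{The weights are rational and lie in $(0,1/2)$.} In \cite{HZ2} the eigenvalues are projected to $\QQ$, and then bounded by Krull's height theorem and an iterated count. We restrict to the $n$ coordinate axes and read off both claims from $n$ linear equations.

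\item[(4)] \emph{Uniqueness.} The proof in \cite{HZ2} uses the Jordan--Chevalley decomposition again, simultaneous diagonalization and regular sequences; an alternative noted there is to quote Saito's uniqueness lemma. For us it is a corollary of (3). The Euler derivations form an affine space, and a polynomial function on it with only rational values is constant.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{tangent} is known, see \cite[\S2]{HZ2} and \cite[\S3]{HZ3}. Exponentiating a derivation, as in (1), is a classical device of Zariski and Seidenberg, see \cite{Se}. Step (2) is the linear algebra that underlies the Poincar\'e--Dulac normal form and the Jordan decomposition of derivations; compare \cite[\S4.2]{Hu}, \cite{SW} and, for a recent use on plane curves, \cite{DS}. The monomials $x_i^mx_j$ behind (3) are familiar in the commutative theory \cite{Sa,KS}. They also occur, with the resulting diagonally dominant matrix, in \cite[Lemma 4.7]{HZ2}, where they serve to compare two commuting semisimple derivations. Our point is that they control the eigenvalues of \emph{every} Euler derivation, and that this one fact gives both existence and uniqueness. We have not found the argument for (4) in the literature. The proofs below rely on none of the works just cited.

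Section \ref{sec:pre} fixes notation and expresses the hypotheses in terms of derivations. Section \ref{sec:coord} carries out step (2), and Section \ref{sec:proof} proves the theorem.

\section{Preliminaries}\label{sec:pre}

Let $\fm\subset F$ be the ideal of series without constant term. The $\fm$-adic closure of a subspace $U$ is $U^{cl}=\bigcap_N(U+\fm^N)$. \emph{Superpotentials} are the elements of $\Fc=F/[F,F]^{cl}$. They are the formal linear combinations of \emph{necklaces}, that is, of words up to rotation. Let $\pi:F\to\Fc$ be the projection, and note that $\bigcap_N\pi(\fm^N)=0$. A superpotential has \emph{order $\geq N$} if it lies in $\pi(\fm^N)$.

Let $\der_k(F)$ be the space of $k$-derivations of $F$. A derivation maps $\fm^{N+1}$ into $\fm^N$, so it is continuous, and its values on the $x_i$ can be prescribed freely. An automorphism of the $k$-algebra $F$ preserves the set $\fm$ of non-units, so it is continuous too. Hence derivations and automorphisms act on $\Fc$. Superpotentials that differ by an automorphism are \emph{right equivalent}.

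A \emph{coordinate system} is a tuple $y=(y_1,\ldots,y_n)$ in $\fm$ that gives a basis of $\fm/\fm^2$. The substitution $x_i\mapsto y_i$ is then bijective on each $\fm^N/\fm^{N+1}$, so it is an automorphism of $F$. Every automorphism is of this form. In particular, each element of $\fm^N$ is a series in words in $y$ of length $\geq N$. For $r=(r_1,\ldots,r_n)\in k^n$, the \emph{weight} of a word $w=y_{i_1}\cdots y_{i_p}$ is $r(w)=r_{i_1}+\cdots+r_{i_p}$.

\begin{definition}
Let $r$ be a tuple of positive rational numbers. A superpotential is \emph{weighted homogeneous of type $r$} if it is represented by a linear combination of words in $x_1,\ldots,x_n$ of weight $1$.
\end{definition}

Thus $\Phi$ is right equivalent to such a superpotential if and only if
\begin{equation}\label{wh}
\Phi=\pi\Big(\sum_{r(w)=1}c_w\,w\Big),\qquad c_w\in k,
\end{equation}
where $w$ runs over words in some coordinate system $y$. For positive weights this sum is automatically finite.

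The \emph{cyclic derivative} $D_i:\Fc\to F$ is the continuous linear map with $D_i\pi(w)=\sum_{w=ux_iv}vu$ for each word $w$ in $x_1,\ldots,x_n$.

\begin{definition}
The \emph{Jacobi ideal} $\rJ$ of $\Phi$ is the closure of the two-sided ideal generated by $D_1\Phi,\ldots,D_n\Phi$, and the \emph{Jacobi algebra} is $\Lm=\Lm(F,\Phi)=F/\rJ$. Write $[\Theta]$ for the image of $\Theta\in\Fc$ in
\[
\Lm/[\Lm,\Lm]^{cl}=F/(\rJ+[F,F])^{cl},
\]
which is $HH_0(\Lm)$ when $\Lm$ is finite dimensional. We call $\Phi$ \emph{quasi-homogeneous} if $[\Phi]=0$.
\end{definition}

In place of $\rJ$ we shall use the following subspace of $\Fc$, whose definition involves no coordinates:
\[
T(\Phi)=\{\eta(\Phi)\mid\eta\in\der_k(F)\}.
\]

\begin{lemma}\label{tangent}
One has $T(\Phi)=\pi(\rJ)=\{\Theta\in\Fc\mid[\Theta]=0\}$. In particular, $\Phi$ is quasi-homogeneous if and only if it has an Euler derivation.
\end{lemma}

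\begin{proof}
The Leibniz rule and rotation of words give
\[
\eta(\Phi)=\pi\Big(\sum_i\eta(x_i)\,D_i\Phi\Big).
\]
So $T(\Phi)$ consists of the elements $\pi(\sum_ig_iD_i\Phi)$ with $g_i\in F$. Hence $T(\Phi)\subseteq\pi(\rJ)$, and clearly $[\Theta]=0$ for $\Theta\in\pi(\rJ)$.

Now let $[\Theta]=0$. Since $\pi(a(D_i\Phi)b)=\pi(ba\,D_i\Phi)$, the equation $\Theta=\pi(\sum_ig_iD_i\Phi)$ is solvable modulo $\pi(\fm^N)$ for every $N$. Comparing coefficients of necklaces turns it into a system of linear equations in the coefficients of the $g_i$. Each equation has finitely many unknowns, and each finite subsystem is solvable. The constant terms therefore define a linear functional on the span of the linear forms in the system. Any extension of this functional to the span of all the unknowns is a solution. So $\Theta\in T(\Phi)$.
\end{proof}

An \emph{arc} is a $k$-algebra homomorphism $\gamma:F\to k[[t]]$ with $\gamma(\fm)\subseteq(t)$. It is continuous and kills commutators, so it induces a linear map on $\Fc$, also written $\gamma$. The finiteness of $\Lm$ will be used only through the next observation.

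\begin{lemma}\label{arc}
Suppose that $\dim_k\Lm(F,\Phi)<\infty$. If an arc $\gamma$ vanishes on $T(\Phi)$, then $\gamma(\fm)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{tangent} we have $\gamma(\rJ)=0$, so $\gamma(F)$ is finite dimensional. But the powers of a nonzero element of $(t)$ are linearly independent.
\end{proof}

\section{Coordinates adapted to a derivation}\label{sec:coord}

If a derivation $\xi$ preserves $\fm$, then it preserves each $\fm^N$. We write $\bar\xi$ for the induced endomorphism of $\fm/\fm^2$. For a finite dimensional space $V$ on which $\xi$ acts, let $V=\bigoplus_{a\in k}V_a$ be the decomposition into generalized eigenspaces. A surjection $V\to W$ commuting with $\xi$ maps each $V_a$ into $W_a$, and hence onto $W_a$.

\begin{prop}\label{coord}
Let $\xi\in\der_k(F)$ preserve $\fm$, and let $r_1,\ldots,r_n\in k$ be the eigenvalues of $\bar\xi$, with multiplicities. There is a coordinate system $y$ with the following property: if $\Phi=\pi(\sum_wc_ww)$ is expanded in words in $y$ and $\xi(\Phi)=\Phi$, then $\Phi=\pi(\sum_{r(w)=1}c_ww)$.
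\end{prop}

\begin{proof}
Choose a basis of $\fm/\fm^2$ whose $i$-th vector lies in $(\fm/\fm^2)_{r_i}$. Lift this vector to $(\fm/\fm^3)_{r_i}$, then to $(\fm/\fm^4)_{r_i}$, and so on. The limits $y_i\in\fm$ form a coordinate system, and the image of $y_i$ lies in $(F/\fm^N)_{r_i}$ for every $N$. The Leibniz rule gives
\[
(\xi-a-b)^p(fg)=\sum_{q=0}^p\binom pq\,(\xi-a)^q(f)\cdot(\xi-b)^{p-q}(g).
\]
So $(F/\fm^N)_a\cdot(F/\fm^N)_b\subseteq(F/\fm^N)_{a+b}$, and the image of a word $w$ in $y$ lies in $(F/\fm^N)_{r(w)}$.

Now let $\xi(\Phi)=\Phi$, and read the identity
\[
\Phi-\pi\Big(\sum_{r(w)=1}c_ww\Big)=\pi\Big(\sum_{r(w)\neq1}c_ww\Big)
\]
in the quotient $V=\Fc/\pi(\fm^N)$ of $F/\fm^N$, where both sums become finite. The left side lies in $V_1$ and the right side in $\bigoplus_{a\neq1}V_a$, so both vanish in $V$. As $N$ is arbitrary, both vanish in $\Fc$.
\end{proof}

\section{Noncommutative Saito theorem}\label{sec:proof}

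In this section $\Phi\in\Fc$ has order $\geq3$ and $\dim_k\Lm(F,\Phi)<\infty$.

\begin{theorem}\label{Saito}
The superpotential $\Phi$ is quasi-homogeneous if and only if its right equivalence class contains a weighted homogeneous superpotential of some type $r\in\QQ^n$ with $0<r_i<1/2$ for all $i$. Any two types occurring in this class differ by a permutation.
\end{theorem}

Both statements will follow from Proposition \ref{main}, for which we need two lemmas.

\begin{lemma}\label{origin}
Every Euler derivation $\xi$ of $\Phi$ preserves $\fm$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ denote the constant term, on $F$ and on $\Fc$. By the Leibniz rule,
\[
\gamma(f)=\sum_{p\geq0}\varepsilon(\xi^pf)\,\frac{t^p}{p!}
\]
defines an arc. The same formula gives the induced map on $\Fc$. The space $T(\Phi)$ is stable under $\xi$, because
\[
\xi(\eta(\Phi))=[\xi,\eta](\Phi)+\eta(\Phi),\qquad\eta\in\der_k(F).
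\]
Also $\varepsilon$ vanishes on $T(\Phi)$, since $T(\Phi)\subseteq\pi(\fm^2)$. Hence $\gamma$ vanishes on $T(\Phi)$, and $\gamma(\fm)=0$ by Lemma \ref{arc}. Taking the coefficient of $t$ gives $\varepsilon(\xi f)=0$ for all $f\in\fm$.
\end{proof}

\begin{lemma}\label{numbers}
Let $r_1,\ldots,r_n\in k$. Suppose that for each $i$ there are an integer $m_i\geq2$ and an index $\sigma(i)$, possibly equal to $i$, such that
\begin{equation}\label{system}
m_ir_i+r_{\sigma(i)}=1.
\end{equation}
Then every $r_i$ is rational and $0<r_i<1/2$.
\end{lemma}

\begin{proof}
Let $z\in\QQ^n$ solve the homogeneous system $m_iz_i+z_{\sigma(i)}=0$. At an index where $|z_i|$ is largest we get $2|z_i|\leq|z_{\sigma(i)}|\leq|z_i|$, so $z=0$. Thus the matrix of \eqref{system} is invertible over $\QQ$, and $r\in\QQ^n$.

Put $\alpha=\min r_i$ and $\beta=\max r_i$. By \eqref{system} we have $\beta>0$, and the equation at an index with $r_i=\beta$ gives $2\beta+\alpha\leq1$. If $\alpha\leq0$, the equation at an index with $r_i=\alpha$ gives $1\leq2\alpha+\beta<2\beta+\alpha$, a contradiction. So $\alpha>0$, and then $2\beta\leq1-\alpha<1$.
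\end{proof}

\begin{prop}\label{main}
Let $\xi$ be any Euler derivation of $\Phi$. Then the eigenvalues $r_1,\ldots,r_n$ of $\bar\xi$ are rational numbers in $(0,1/2)$, and $\Phi$ is right equivalent to a weighted homogeneous superpotential of type $r$.
\end{prop}

\begin{proof}
By Lemma \ref{origin}, $\bar\xi$ is defined and Proposition \ref{coord} applies. Starting from a representative of $\Phi$ in $\fm^3$, we obtain an expression \eqref{wh} in which all words have length $\geq3$. It remains to check the hypothesis of Lemma \ref{numbers}.

Fix $i$, and let $\gamma$ be the arc with $\gamma(y_i)=t$ and $\gamma(y_l)=0$ for $l\neq i$. By Lemma \ref{arc}, $\gamma(\eta(\Phi))\neq0$ for some derivation $\eta$. By continuity, some word $w$ occurring in \eqref{wh} satisfies
\[
0\neq\gamma(\eta(w))=\sum_j\sum_{w=uy_jv}\gamma(u)\,\gamma(\eta(y_j))\,\gamma(v).
\]
In a nonzero term, $u$ and $v$ are powers of $y_i$. Hence $w=y_i^ay_jy_i^b$ for some $j$, and $a+b\geq2$ because $w$ has length $\geq3$. Since $w$ has weight $1$, we get $(a+b)r_i+r_j=1$, as required.
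\end{proof}

\begin{proof}[\textbf{Proof of the equivalence in Theorem \ref{Saito}}]
If $\Phi$ is quasi-homogeneous, it has an Euler derivation by Lemma \ref{tangent}, and Proposition \ref{main} gives the conclusion. Conversely, if \eqref{wh} holds in a coordinate system $y$, then $y_i\mapsto r_iy_i$ defines an Euler derivation of $\Phi$. So $\Phi$ is quasi-homogeneous by Lemma \ref{tangent}.
\end{proof}

\begin{proof}[\textbf{Proof of the uniqueness in Theorem \ref{Saito}}]
Let $r$ and $s$ be two types occurring in the class of $\Phi$. As just seen, they give Euler derivations $\xi_0$ and $\xi_1$ of $\Phi$ such that $\bar\xi_0$ has eigenvalues $r_1,\ldots,r_n$ and $\bar\xi_1$ has eigenvalues $s_1,\ldots,s_n$. For every $\lambda\in k$,
\[
\xi_\lambda=(1-\lambda)\xi_0+\lambda\xi_1
\]
is again an Euler derivation. Each coefficient of the characteristic polynomial of $\bar\xi_\lambda$ is a polynomial in $\lambda$, and it takes only rational values by Proposition \ref{main}. Since $k$ is algebraically closed, a nonconstant polynomial takes every value in $k$, and $k\neq\QQ$. So these coefficients are constant. Comparing $\lambda=0$ with $\lambda=1$ gives $\prod_i(X-r_i)=\prod_i(X-s_i)$.
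\end{proof}

\begin{remark}
Let $f\in k[[x_1,\ldots,x_n]]$ be the series obtained from $\Phi$ by letting the variables commute, so that $D_i\Phi$ becomes $\partial f/\partial x_i$. An arc that kills $\rJ$ factors through the Milnor algebra of $f$. Hence Lemma \ref{arc}, and with it Theorem \ref{Saito}, remains true if only this Milnor algebra is assumed to be finite dimensional. The assumption is strictly weaker: it holds for $\pi(x_1^3+x_2^3)$, whose Jacobi algebra $k\lgg x_1,x_2\rgg/(x_1^2,x_2^2)^{cl}$ is infinite dimensional.
\end{remark}

\begin{thebibliography}{HZ3}
\bibitem[DS]{DS} A. Dimca, G. Sticlaru, \emph{Plane curve singularities and Fitting ideals}, preprint, arXiv:2606.20343 (2026).
\bibitem[HZ1]{HZ1} Z. Hua, G.-S. Zhou, \emph{Noncommutative Mather--Yau theorem and its applications to Calabi--Yau algebras}, arXiv:1803.06128.
\bibitem[HZ2]{HZ2} Z. Hua, G.-S. Zhou, \emph{Quasi-homogeneity of superpotentials}, arXiv:1808.03754 (2018); published as \emph{Quasi-homogeneity of potentials}, J. Noncommut. Geom. 15, no. 2 (2021): 399--422. Our numbering and comparisons refer to the arXiv text.
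\bibitem[HZ3]{HZ3} Z. Hua, G.-S. Zhou, \emph{Finite determinacy and rigidity of quiver potentials}, preprint, arXiv:2610.35466 (2026).
\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics \textbf{9}, Springer (1972).
\bibitem[KS]{KS} M. Kreuzer, H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992): 137--147.
\bibitem[Sa]{Sa} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971): 123--142.
\bibitem[SW]{SW} G. Scheja, H. Wiebe, \emph{Zur Chevalley-Zerlegung von Derivationen}, Manuscripta Math. 33 (1980): 159--176.
\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967): 22--42.
\end{thebibliography}

\end{document}
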